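\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}

\newcommand\Qf[1]{\langle #1\rangle}
\newcommand\Pf[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand\MPf[1]{\langle\!\langle #1]\!]}
\newcommand\Sy[1]{(\!(#1)\!)}
\newcommand\HQ{\mathbb{H}}
\newcommand\Z{\mathbb{Z}}

\begin{document}
\begin{frontmatter}

\title{Strongly Tight Sets of Quadratic Pfister Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chapman, Gilat and Vishne: over a rational function field in $n+1$ variables of characteristic $2$ there are $n+1$ quadratic $n$-fold Pfister forms, all of whose sums are Witt equivalent to $n$-fold Pfister forms, which have no $1$-fold factor in common. The proof is based on writing a Pfister form as a polynomial that is symmetric in all the slots. The same expression gives a direct proof of their criterion for a right-linked pair of forms to be left-linked.
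\end{abstract}

\end{frontmatter}

\section{Introduction}

Quaternion algebras with a quadratic subfield in common are called linked. In characteristic $2$ this subfield may be separable or inseparable. For two algebras, a common subfield of the second kind guarantees one of the first kind (Draxl \cite{Draxl}), but not conversely (Lam \cite{Lam}). Elduque and Villa \cite{EV} determined when the converse does hold, and Faivre \cite{Faivre} carried the theory over to quadratic Pfister forms.

For more than two algebras there is an evident necessary condition for linkage, known as tightness: all their tensor products must be similar to quaternion algebras. Peyre \cite{Peyre} showed that it is not sufficient. Sivatski \cite{Siv} found a further obstruction for tight triplets and asked whether it is the only one. In characteristic not $2$ this was answered negatively by Qu\'eguiner-Mathieu and Tignol \cite{QT}.

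Chapman, Gilat and Vishne \cite{CGV} extended Sivatski's invariant to sets of $n$-fold Pfister forms. They call a set \textbf{strongly tight} if the subgroup it generates in the Witt group consists of $n$-fold Pfister forms, in which case the invariant vanishes. They then settle Sivatski's question in characteristic $2$, by showing for every $n\geq 2$ that a strongly tight set need not have even a common $1$-fold factor \cite[Theorem~9.1]{CGV}. Their proof has two ingredients. The first is a multi-additive alternating symbol, which is treated for two slots and then in general, its symmetry being verified by a computation with similarity factors. The second is a lemma on valuations, proved by induction on the number of slots from a case analysis for binary forms. This lemma was taken up again in \cite{Chapman}.

In this paper we give a simpler proof of that theorem (Theorem~\ref{main}). In place of the recursive description of a Pfister form, we work with the polynomial
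$$\sum_I a_Ix_I^2+\sum_{\{I,J\}}x_Ix_J,\qquad a_I=\prod_{i\in I}a_i,$$
where $I$ runs over the subsets of an $n$-element set and $\{I,J\}$ over the pairs of complementary subsets. Symmetry now holds by definition, and the lemma on valuations reduces to one inequality, which says that a mixed term is never the leading one. Neither step involves an induction. Apart from the definition of the Witt group, the only result we quote for this proof is that isotropic Pfister forms are hyperbolic.

The example itself, the determinant-like expansion in Section~\ref{sec:tight} and the parity obstruction in Section~\ref{sec:deg} are due to \cite{CGV}. The biadditivity of binary forms is classical, and underlies Arason's presentation of the Witt group \cite{Arason}. Bounding mixed terms by diagonal ones is a familiar device for quadratic forms over valued fields; see for instance \cite{ET}. Our contribution is the observation that in these coordinates both ingredients can be read off the formula.

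Section~\ref{sec:pairs}, which is not needed for Theorem~\ref{main}, applies the same formula to the linkage criteria of \cite[Theorems~5.3 and~7.4]{CGV}. The proofs in \cite{CGV}, and the generalization by Chapman and Levin \cite{CL}, depend on Faivre's characterization of left-linkage by a Witt index. We avoid it by writing down the common factor.

\section{Pfister forms and linkage}\label{sec:prelim}

All fields have characteristic $2$, and $n\geq 2$. We write $\cong$ for isometry, $\sim$ for Witt equivalence and $\HQ$ for the hyperbolic plane. By a subform we mean the restriction of a quadratic form to any subspace, singular or not.

For $u,v$ in a field $F$, let $[u,v]$ be the form $ux^2+xy+vy^2$. Then
\begin{equation}\label{binary}
[u,v]\cong[v,u],\qquad [0,v]\cong\HQ,\qquad [u,v]\cong u[1,uv]\quad(u\neq0),
\end{equation}
the last by replacing $y$ with $uy$. Moreover
\begin{equation}\label{add}
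[u,v]\perp[u,v']\sim[u,v+v'].
\end{equation}
Indeed, if $x,y,x',y'$ are the variables on the left, then in terms of $X=x+x'$ and $Y=y+y'$ the left-hand side equals $\bigl(uX^2+Xy+(v+v')y^2\bigr)+\bigl(x'Y+v'Y^2\bigr)$. Taking $v'=v$ shows that the Witt group has exponent $2$.

A bilinear Pfister form is a product $\Pf{b_1,\dots,b_m}=\Qf{1,b_1}\otimes\cdots\otimes\Qf{1,b_m}$ with $b_i\in F^\times$. An $n$-fold (quadratic) Pfister form is
$$\MPf{b_1,\dots,b_{n-1},c}=\Pf{b_1,\dots,b_{n-1}}\otimes[1,c],\qquad c\in F,$$
and the $1$-fold ones are the forms $[1,c]$. The hyperbolic form of dimension $2^n$ is obtained for $c=0$, whatever the $b_i$ are. We use the standard fact that \emph{an isotropic quadratic Pfister form is hyperbolic} \cite[Section~9]{EKM}.

\begin{defn}
A set $S$ of $n$-fold Pfister forms is \textbf{left-linked} if its members have a common bilinear $(n-1)$-fold Pfister factor, and \textbf{right-linked} if they have a common quadratic one. It is \textbf{strongly tight} if the orthogonal sum of every finite subset of $S$ is Witt equivalent to an $n$-fold Pfister form.
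\end{defn}

The members of a left- or right-linked set have a common $1$-fold factor, $\Pf{c}$ or $[1,c]$. Any such factor gives them a common $2$-dimensional subform, namely $x^2+cy^2$ or $[1,c]$.

\section{A strongly tight set which is not linked}\label{sec:tight}

Let $k$ be any field of characteristic $2$, and let $E=k(\alpha_0,\dots,\alpha_n)$, where the $\alpha_i$ are indeterminates.

\begin{thm}[{\cite[Theorem~9.1]{CGV}}]\label{main}
For every $n\geq2$ there is a strongly tight set of $n+1$ quadratic $n$-fold Pfister forms over $E$ which have no $2$-dimensional subform in common. In particular they have no common quadratic or bilinear $1$-fold Pfister factor, and are neither left- nor right-linked.
\end{thm}

We construct the forms and prove strong tightness in this section. Common subforms are excluded in the next one.

\subsection{Symmetric coordinates}

Let $(a_i)_{i\in N}$ be a family of $n$ elements of $F$. For $I\subseteq N$ put $a_I=\prod_{i\in I}a_i$, with $a_\emptyset=1$. We define a quadratic form in the $2^n$ variables $x_I$ by
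\begin{equation}\label{def}
\Sy{a_i : i\in N}\;=\;\sum_{I\subseteq N}a_Ix_I^2+\sum_{\{I,J\}}x_Ix_J\;=\;\mathop{\perp}_{\{I,J\}}\,[a_I,a_J],
\end{equation}
where $\{I,J\}$ runs over the $2^{n-1}$ unordered pairs of complementary subsets of $N$. The definition involves no ordering of $N$, so the symbol $\Sy{a_1,\dots,a_n}$ is symmetric in its entries.

\begin{prop}\label{symbol}
The form $\Sy{a_1,\dots,a_n}$ is an $n$-fold Pfister form. Its Witt class is additive in each entry, and is zero if two entries are equal.
\end{prop}

\begin{proof}
If some $a_i$ is zero, all the planes $[a_I,a_J]$ are hyperbolic. Otherwise, label each pair by the member $I$ which does not contain $n$. By \eqref{binary} we have $[a_I,a_J]\cong a_I[1,a_1\cdots a_n]$, and summing over $I$,
\begin{equation}\label{pfister}
\Sy{a_1,\dots,a_n}\cong\MPf{a_1,\dots,a_{n-1},\,a_1\cdots a_n}.
\end{equation}
(This also holds when only $a_n$ is zero, and identifies our symbol with that of \cite{CGV}.)

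In each plane $[a_I,a_J]$, the entry $a_i$ is a factor of exactly one of the two products, so additivity follows from \eqref{add}.

Suppose $a_1=a_2$. The vector with $x_{\{1\}}=x_{\{2\}}=1$ and all other coordinates zero has value $0$ if $n>2$. If $n=2$ its value is $1$, which becomes $0$ upon setting $x_\emptyset=1$. Thus the Pfister form is isotropic, hence hyperbolic.
\end{proof}

\subsection{The forms}

For $i=0,\dots,n$ consider the Pfister form over $E$
$$\psi_i=\Sy{\alpha_j : j\neq i}.$$

\begin{proof}[Proof that $\{\psi_0,\dots,\psi_n\}$ is strongly tight]
Let $T\subseteq\{0,\dots,n\}$ be nonempty and fix $t\in T$. For $j\neq t$, put $\beta_j=\alpha_j+\alpha_t$ if $j\in T$, and $\beta_j=\alpha_j$ otherwise. Expand the Pfister form $\Sy{\beta_j: j\neq t}$ by additivity. The term without $\alpha_t$ is $\psi_t$. The term with $\alpha_t$ in slot $j$ only is $\psi_j$, where $j\in T\setminus\{t\}$. All other terms contain $\alpha_t$ twice and vanish. Therefore
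$$\mathop{\perp}_{j\in T}\psi_j\;\sim\;\Sy{\beta_j:j\neq t}.\qedhere$$
\end{proof}

\section{Leading monomials and common subforms}\label{sec:deg}

Order $\Z^{n+1}$ lexicographically. For a nonzero polynomial $f\in k[\alpha_0,\dots,\alpha_n]$, let $\deg f\in\Z^{n+1}$ be the exponent vector of its leading monomial, and set $\deg(f/g)=\deg f-\deg g$. Degrees add under multiplication. If one term of a sum has larger degree than all the other nonzero terms, then the sum is nonzero and has that degree.

\begin{lem}\label{lead}
For every nonzero vector $x$ we have $\psi_i(x)\neq0$, and there is a subset $I\subseteq\{0,\dots,n\}\setminus\{i\}$ with $x_I\neq0$ such that the odd coordinates of $\deg\psi_i(x)$ are exactly those indexed by $I$.
\end{lem}

\begin{proof}
For $x_I\neq0$, the odd coordinates of $\deg(\alpha_Ix_I^2)$ are those indexed by $I$. So the nonzero diagonal terms in \eqref{def} have distinct degrees. Let $d$ be the largest of them. A nonzero mixed term $x_Ix_J$ satisfies
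$$2\deg(x_Ix_J)<\deg(\alpha_Ix_I^2)+\deg(\alpha_Jx_J^2)\leq 2d,$$
since $\deg(\alpha_I\alpha_J)>0$. Hence exactly one term of $\psi_i(x)$ has the maximal degree $d$, and it is diagonal.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By the lemma, $\psi_i$ represents no element whose degree has an odd $i$th coordinate. In particular it does not represent $\alpha_i$, while every other $\psi_j$ does, so the $n+1$ forms are distinct.

Now let $U$ be any $2$-dimensional subspace of the space of $\psi_0$. It contains a nonzero vector $x$ with $x_\emptyset=0$. The subset given by the lemma for $\psi_0(x)$ is then nonempty, so $\deg\psi_0(x)$ has an odd coordinate, say the $i$th. Thus $\psi_i$ does not represent $\psi_0(x)$, and $\psi_0|_U$ is not isometric to a subform of $\psi_i$.
\end{proof}

\begin{exmpl}
For $n=2$ the three forms are $[1,\alpha_i\alpha_j]\perp[\alpha_i,\alpha_j]$, where $0\leq i<j\leq2$. They are the norm forms of three quaternion division algebras over $E$. Their invariant vanishes by strong tightness. The algebras have no common quadratic subfield, since the norm form of such a subfield would be a common subform.
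\end{exmpl}

\section{Left-linkage of right-linked forms}\label{sec:pairs}

Here we need two more standard facts \cite[Sections~8 and~9]{EKM}. Witt equivalent nonsingular forms of the same dimension are isometric; and if $r$ is a nonzero value of a Pfister form $\rho$, then $r\rho\cong\rho$.

Fix a quadratic $(n-1)$-fold Pfister form $\rho=b\otimes[1,\alpha]$ over $F$, where $b$ is a bilinear $(n-2)$-fold Pfister form ($b=\Qf{1}$ if $n=2$).

\begin{thm}[{\cite[Theorem~5.3 and Proposition~6.2]{CGV}}]\label{pairs}
Let $\varphi=\Pf{\beta}\otimes\rho$ and $\psi=\Pf{\gamma}\otimes\rho$, where $\beta,\gamma\in F^\times$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ and $\psi$ are left-linked.
\item $\varphi\perp\psi$ is Witt equivalent to an $n$-fold Pfister form.
\item $\pi=\Pf{\beta,\gamma}\otimes\rho$ is hyperbolic.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\theta=\beta\rho\perp\gamma\rho$, so that $\varphi\perp\psi\sim\theta$ and $\pi\cong\theta\perp\rho\perp\beta\gamma\rho$.

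$(1)\Rightarrow(2)$ follows from \eqref{add} with $u=1$, after multiplying by the common factor.

$(2)\Rightarrow(3)$: Having dimension $2^n$, the form $\theta$ is itself a Pfister form. So both $\theta$ and $\rho$ represent $1$, and $\pi$ is isotropic.

$(3)\Rightarrow(1)$: Now $\theta\cong\rho\perp\beta\gamma\rho$ represents $1$, say $\beta r+\gamma s=1$ with $r,s$ values of $\rho$. If $s=0$, then $\varphi=\rho\perp\beta\rho$ is isotropic, hence hyperbolic and left-linked to every $n$-fold Pfister form. The case $r=0$ is symmetric. Otherwise, replacing $\beta,\gamma$ by $\beta r,\gamma s$ does not change $\varphi$ or $\psi$, so we may assume $\gamma=\beta+1$. Let $u=\alpha/\gamma$. Since $\Sy{1,u}=[1,u]\perp[1,u]\sim0$, additivity and \eqref{pfister} give
$$\MPf{\gamma,\alpha}\cong\Sy{\beta+1,u}\sim\Sy{\beta,u}\cong\MPf{\beta,\beta u}.$$
Hence $\psi\cong b\otimes\Pf{\beta}\otimes[1,\beta u]$, and $b\otimes\Pf{\beta}$ is a factor of both forms.
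\end{proof}

\begin{cor}[{\cite[Theorem~7.4]{CGV}}]
A set of forms $\varphi_i=\Pf{\beta_i}\otimes\rho$ is strongly tight if and only if it is pairwise left-linked.
\end{cor}

\begin{proof}
Strong tightness implies pairwise left-linkage by Theorem~\ref{pairs}. Conversely, if the forms are pairwise left-linked, then $\Pf{\beta_i,\beta_j}\otimes\rho\sim0$ for $i\neq j$. In the Witt ring, where $2=0$, we have $\Qf{\beta_I}=\prod_{i\in I}(1+\Pf{\beta_i})$ for every finite set $I$ of indices. Multiplication by $\rho$ kills all but the constant and linear terms of this product. Thus $\beta_I\rho\sim\rho\perp(\perp_{i\in I}\varphi_i)$, that is, $\perp_{i\in I}\varphi_i\sim\Pf{\beta_I}\otimes\rho$.
\end{proof}

\end{document}
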